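\documentclass[aps,prd,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\mm}{\mathsf{m}}

\begin{document}
\title{Note on positivity of energy and the second clock effect\\ in Weyl gauge theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second clock effect is known to be absent in Weyl gauge theories of gravity for a structureless particle whose mass is generated by a compensator field. We extend this result to classical and quantum clocks with spin, internal structure and non-minimal couplings, on arbitrary timelike worldlines, provided that their energy remains positive in weak fields. We obtain an optimal bound on the ratio of the rest energies of two reunited clocks, which forces this ratio to unity for small clocks whatever Weyl flux they enclose. We also bound the change in the state of an unaligned cloud of atoms. Finally, we show that positivity cannot be dropped and that, to first order in the Weyl field and up to a conserved charge, it is necessary for such a bound.
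\end{abstract}

\maketitle

Weyl's geometry of 1918 allows the standard of length to be chosen freely at each spacetime point, at the price of a vector field $B_\mu$ that relates the choices at neighbouring points \cite{Weyl18}. This field did not survive in its intended role as the electromagnetic potential. It remains, however, the dilation gauge field of Weyl gauge theories of gravity (WGTs), which have inherited the objection that Einstein raised against the original theory.

Suppose that the mass, or the tick frequency, of a clock is parallel transported. Two identical clocks that separate and later meet again will then have rates in the ratio
\be
e^{\Phi},\qquad \Phi=\oint B_\mu\,dx^\mu ,
\label{eq:flux}
\ee
where the integral runs forwards along the first worldline and back along the second. Thus $\Phi$ is the enclosed flux of $H_{\mu\nu}=2\partial_{[\mu}B_{\nu]}$. This `second clock effect' (SCE) would make the spectrum of an atom a record of its history, contrary to observation.

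Whether WGTs really predict (\ref{eq:flux}) has long been disputed \cite{Perlick87,Avalos18,Lobo18,Scholz18}. Hobson and Lasenby argued that they do not, since ordinary matter must acquire its mass from a scalar compensator field $\phi$ \cite{HL20}. In reply to Quiros \cite{Quiros21}, they showed that a spinless particle in free fall has mass $\mm\phi$, with $\mm$ a constant, whatever path it takes \cite{HL22}. For motion under other forces they adopted versions of the clock hypothesis and the pure-force hypothesis. They set real atoms aside, but suggested that the conclusion should persist for a cloud of atoms with unaligned spins.

The matter has not rested there. Ghilencea also rejects the SCE \cite{Ghilencea26}, whereas Khodadi and Saridakis apply (\ref{eq:flux}) to atomic clocks to constrain $B_\mu$ \cite{KS26}. Rodrigues {\it et al.}\ have found the extremals of Perlick's proper time, which does exhibit the effect \cite{RDLR26}. Condeescu and Micu have constructed a Weyl-invariant particle action containing an open Wilson line, and leave open whether the resulting corrections produce a SCE once the symmetry is broken \cite{CM26}. Related work treats the short-wavelength limit of wave equations in Weyl spaces \cite{AGS84} and the motion of bodies with spin and dilation charge \cite{PO07,IH24}. To our knowledge, none of these studies gives a criterion that decides the question for a clock of unspecified construction.

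As we now show, positivity of energy provides such a criterion. We shall need neither of the hypotheses used in \cite{HL22}, nor any assumption that the motion is slow.

We follow the conventions of \cite{HL22}, in which $g_{\mu\nu}\to e^{2\rho}g_{\mu\nu}$, $B_\mu\to B_\mu-\partial_\mu\rho$ and $\phi\to e^{-\rho}\phi$, and set $\hbar=c=1$. The background is arbitrary, apart from being smooth with $\phi>0$, and may have torsion. If $\xi$ denotes arc length along a worldline, the quantities
\be
d\tau=\phi\,d\xi,\quad \hat B_\mu=B_\mu-\partial_\mu\ln\phi,\quad
b=\hat B_\mu\frac{dx^\mu}{d\tau}
\ee
are gauge invariant. We measure all energies in units of the local value of $\phi$, and a dot denotes $d/d\tau$. Parallel transport of a mass $E\phi$ then reads $\dot E=bE$. We call this {\it Weyl's law}; it integrates to (\ref{eq:flux}).

We describe a clock by a timelike worldline, a spatial triad fixed to its housing, and any number of internal degrees of freedom. In a local, gauge-invariant theory the latter respond only to invariants evaluated at the clock. These include the frame components of $\hat B_\mu$, the acceleration, the angular velocity of the triad, the curvature, the torsion and any applied electromagnetic field, together with their derivatives and products. As is usual in worldline effective theories \cite{GR06}, we keep an arbitrary finite list $f=(f^A)$ of such invariants, and write the generator of internal evolution in $\tau$ as
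\be
\Ham(f)=\Ham_0+\sum_A f^A O_A .
\label{eq:ham}
\ee
Here $\Ham_0$ and $O_A$ are phase-space functions for a classical clock, and operators for a quantum one. Since products are listed separately, (\ref{eq:ham}) allows any polynomial dependence on the fields. The coefficient $D$ of $b$ is the dilation charge. The rest energy $E$ is the value, or expectation value, of $\Ham$. We call the function $f(\tau)$ the {\it history} of the clock, and take it to be twice continuously differentiable. It will not matter which forces determine the worldline.

We say that the clock is {\it stable} if $\Ham_0$ has a positive lower bound and
\be
\Ham(f)\ge 0\quad\mbox{for all } f\in K,
\label{eq:stable}
\ee
where $K$ is a closed convex set with the origin in its interior. Convexity is no restriction, since (\ref{eq:ham}) is affine in $f$. Such a set exists if and only if there are constants $c_A>0$ with
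\be
\pm O_A\le c_A\Ham_0 ,
\label{eq:rel}
\ee
in which case one may take $K$ to contain the unit ball of the norm $\|f\|=\sum_A c_A|f^A|$.

The particle of \cite{HL22} has $\Ham=\mm$ and is trivially stable, as is a particle whose spin $\mathbf{s}$, of fixed magnitude, has a coupling $\mathbf{f}\cdot\mathbf{s}$. For an example with a dilation charge, consider a classical scalar $\sigma$ of weight $-1$, with Lagrangian $\frac12(\partial_\mu\sigma-B_\mu\sigma)^2-\frac12\mm^2\phi^2\sigma^2$. Place it in a massive inertial box in which $\phi^2g_{\mu\nu}$ is flat and $\hat B_\mu dx^\mu=b(\tau)\,d\tau$. If $\Pi$ is its conjugate momentum, then $D=\int\sigma\Pi\,d^3x$. The inequality $2\mm|\sigma\Pi|\le\Pi^2+\mm^2\sigma^2$ shows that (\ref{eq:stable}) holds for $|b|\le\mm$. We shall see below that atoms are also stable.

To exploit (\ref{eq:stable}), for $f$ in the interior of $K$ and any vector $v$ we define
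\be
F(f,v)=\inf\{\lambda>0:\ f-v/\lambda\in K\}.
\label{eq:funk}
\ee
This is the Funk metric of $K$ \cite{Funk29}, with the direction of $v$ reversed. It is continuous and positively homogeneous of degree one in $v$, although in general $F(f,-v)\ne F(f,v)$. For any $\lambda$ in the set (\ref{eq:funk}), stability gives
\be
0\le\Ham(f-v/\lambda)=\Ham(f)-\lambda^{-1}\sum_A v^AO_A .
\ee
On taking the infimum, and repeating the argument for $-v$, one obtains
\be
-F(f,-v)\,\Ham(f)\le\sum_A v^AO_A\le F(f,v)\,\Ham(f).
\label{eq:key}
\ee

The rest energy changes only through the explicit time dependence of $\Ham$, so that
\be
\dot E=\sum_A\dot f^A\langle O_A\rangle .
\label{eq:work}
\ee
For a classical clock this is immediate from Hamilton's equations. For a quantum clock, we understand (\ref{eq:ham})--(\ref{eq:key}) as relations between quadratic forms on the domain $\mathcal{Q}$ of $\Ham_0^{1/2}$. Any interior point of $K$ can be written as $f=(1-a)f'$, with $f'\in K$ and $0<a<1$, and so $\Ham(f)\ge a\Ham_0$. Together with (\ref{eq:rel}), this shows that $\Ham(f)$ is a strictly positive self-adjoint operator with the fixed form domain $\mathcal{Q}$.

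For a twice continuously differentiable family of such forms, Kisy\'nski's theorem \cite{Kis64} provides a unitary propagator $U$ that maps $\mathcal{Q}$ boundedly onto itself and is strongly continuous there. It takes each vector in the domain of the initial Hamiltonian to a continuously differentiable solution of the Schr\"odinger equation. These solutions satisfy (\ref{eq:work}),\footnote{If primes denote values at $\tau+h$, then $E'-E=\langle\psi'|(\Ham'-\Ham)|\psi\rangle+\langle\Ham'\psi'|\psi'-\psi\rangle+\langle\psi'-\psi|\Ham\psi\rangle$. On dividing by $h$ and letting $h\to0$, the first term gives (\ref{eq:work}) and the other two cancel.} and the integrated inequalities below extend by density and linearity to all states of finite energy.

Setting $v=\dot f$ in (\ref{eq:key}) and using (\ref{eq:work}) now gives
\be
-F(f,-\dot f)\le\frac{d\ln E}{d\tau}\le F(f,\dot f).
\label{eq:rate}
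\ee
Consider two identical clocks that start together in the same state and are later reunited, so that their histories agree at both ends. Let $\Cv$ be the closed curve in the space of invariants that runs forwards along the first history and back along the second, and let $\bar\Cv$ be its reverse. We integrate (\ref{eq:rate}) for each clock and subtract, to obtain our main result. {\it For any clock that is stable on $K$, any common initial state of finite energy, and any two histories in the interior of $K$, the rest energies at reunion satisfy}
\be
-L(\bar\Cv)\le\ln\frac{E_1}{E_2}\le L(\Cv),\qquad
L(\Cv)=\oint_{\Cv}F(f,df).
\label{eq:main}
\ee

Estimates of the type (\ref{eq:rate}) are standard in the theory of evolution equations, and lengths in parameter space are used to bound dissipation from below in thermodynamics \cite{SB83}. What matters here is that $L$ is fixed by the region of stability alone, and does not depend on the time taken to traverse $\Cv$. Weyl's law integrates the field along the worldline, whereas (\ref{eq:main}) involves only its {\it variation}. Indeed, if $K$ contains the unit ball of $\|\cdot\|$ and $\|f\|<1$, the triangle inequality gives $F(f,v)\le\|v\|/(1-\|f\|)$. For histories within this ball, therefore,
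\be
\Big|\ln\frac{E_1}{E_2}\Big|\le\oint_{\Cv}\frac{\|df\|}{1-\|f\|}.
\label{eq:simple}
\ee

The absence of the SCE follows on passing to the limit of a small clock. Replace $\phi$ by $s\phi$, where $s$ is a large constant, while holding fixed the other background fields, the worldlines and the triads. This is not a gauge transformation: it makes the clock $s$ times smaller and faster in relation to the geometry. The flux $\Phi$ is unchanged. Each $f^A$, on the other hand, is $\phi^{-d_A}$ times a quantity that is unaffected by the replacement, where $d_A\ge1$ is its mass dimension. Hence $f^A\to s^{-d_A}f^A$, and (\ref{eq:simple}) yields
\be
E_1/E_2=1+O(1/s)
\label{eq:ideal}
\ee
{\it for every stable clock, every pair of worldlines and every value of $\Phi$.} In particular, if the ratio depends only on the enclosed flux, then it equals unity. The constancy of rest energy under non-gravitational forces, which was a hypothesis in \cite{HL22}, is thus recovered with an explicit error. For the particle considered there, $K$ is the whole space, so $F=0$ and $E_1=E_2$ exactly.

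Two examples show how (\ref{eq:main}) constrains a clock of finite size. First, let one clock follow a circular orbit in a stationary axisymmetric background, with its triad carried along by the symmetry, while its twin stays at rest. On the orbit $f$ is constant, so $E$ is {\it exactly} constant, whatever the spin and structure of the clock. Only the launch and recovery contribute to $L$. The flux, by contrast, can grow in proportion to the number of circuits.

Second, let the clock couple only to $b$, with $K=[-b_*,b_*]$. From (\ref{eq:funk}),
\be
F(b,db)=\frac{b_*|db|-b\,db}{b_*^2-b^2}.
\ee
The second term is an exact differential, and so
\be
L(\Cv)=L(\bar\Cv)=\oint_{\Cv}\big|d\,\mathrm{artanh}(b/b_*)\big| .
\ee
Suppose that $b$ vanishes for one clock, while for the other it is raised to $b_1\ll b_*$, held there for a time $T$, and lowered again. Weyl's law predicts $\ln(E_1/E_2)\approx b_1T$. The true value is at most about $2b_1/b_*$, however long $T$ may be. If $b_*$ is the Compton frequency of the proton and $T$ is one second, this is smaller by a factor of order $10^{24}$.

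One cannot expect $E_1=E_2$ exactly for every clock, since varying fields can do work on it, just as in general relativity. In fact (\ref{eq:main}) is optimal. {\it For every $K$ and every smooth closed curve $\Cv$ in its interior, there are quantum clocks with finitely many levels, stable on $K$, and timings of $\Cv$, for which $\ln(E_1/E_2)$ is arbitrarily close to $L(\Cv)$.} Here the second clock is kept at the initial value of $f$.

To see this, choose successive points $f_0,f_1,\dots,f_n=f_0$ on $\Cv$, and put $v_k=f_k-f_{k-1}$ and $\lambda_k=F(f_{k-1},v_k)$. If $\lambda_k>0$, the point $f_{k-1}-v_k/\lambda_k$ lies on the boundary of $K$. A supporting hyperplane there defines an affine function $\ell_k$ that vanishes at this point and is positive in the interior of $K$. If $\lambda_k=0$, we take $\ell_k$ to be a positive constant. In either case $\ell_k(f_k)=(1+\lambda_k)\ell_k(f_{k-1})$. After rescaling these functions so that $\ell_k(f_k)=\ell_{k+1}(f_k)$, we have
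\be
\ln\frac{\ell_n(f_0)}{\ell_1(f_0)}=\sum_{k=1}^n\ln(1+\lambda_k),
\label{eq:chain}
\ee
which tends to $L(\Cv)$ as the subdivision is refined.

If $\ell_k$ and $\ell_{k+1}$ also agree at $f_{k-1}$, we delete $\ell_k$ and the point $f_k$. If instead they also agree at $f_{k+1}$, we delete $\ell_{k+1}$ and $f_k$. Both operations preserve the matching conditions and the first and last energies in (\ref{eq:chain}). After finitely many of them and a relabelling, we may therefore assume that neither coincidence occurs. Now take
\be
\Ham(f)=\sum_{k=1}^n\ell_k(f)\,|k\rangle\langle k|+\kappa(2+V),
\ee
where $V=\sum_{k<n}(|k\rangle\langle k{+}1|+|k{+}1\rangle\langle k|)$ and $\kappa>0$. Since $\|V\|\le2$, this clock is stable on $K$.

We start it in the state $|1\rangle$, move along $\Cv$ from each point to the next in a fixed time, and wait at each of $f_1,\dots,f_{n-1}$ for a time $\pi/(2\kappa)$. As $\kappa\to0$, the moves change only phases. During a wait, the matrix elements of $V$ between non-degenerate levels oscillate in the interaction picture and contribute only $O(\kappa)$. At $f_k$, the levels $k$ and $k+1$ are degenerate, but $k$ is not degenerate with $k-1$, nor $k+1$ with $k+2$. The wait therefore transfers $|k\rangle$ to $|k{+}1\rangle$. The clock finishes in $|n\rangle$, and $\ln(E_1/E_2)$ tends to (\ref{eq:chain}), as required.\footnote{This is a statement about Hamiltonians (\ref{eq:ham}) with freely prescribed histories. Some lists $f$ obey kinematic relations that restrict the timing. There is no such restriction on $b$, since $\hat B_\mu$ can be chosen freely along the worldline.}

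We turn now to atoms, which were the subject of Einstein's objection. Consider a nucleus of charge $Z$ on the worldline, and $N$ non-relativistic electrons with spin. We confine the electrons to a cavity, with Dirichlet conditions at its wall, since otherwise any acceleration would eventually ionise the atom. Then
\be
\Ham_0=\mathsf{M}+\sum_j\Big(\frac{p_j^2}{2\mm}-\frac{Z\alpha}{r_j}\Big)+\sum_{j<k}\frac{\alpha}{r_{jk}},
\ee
where $\mathsf{M}>N\mm$ is the total mass of the constituents and $Z\alpha<1$. The hydrogenic bound $p^2/4\mm-Z\alpha/r\ge-\mm Z^2\alpha^2$ gives
\be
\Ham_0\ge(\mathsf{M}-N\mm Z^2\alpha^2)+\sum_j\frac{p_j^2}{4\mm}.
\label{eq:atom}
\ee
Thus $\Ham_0$ is strictly positive and, by Rellich's theorem, has discrete spectrum with finite multiplicities.

We allow each $O_A$ to be any symmetric finite sum of terms of the forms $q$, $q/r_j$, $q/r_{jk}$, $q^ap_a+p_aq^a$ and $p_aq^{ab}p_b$. The coefficients $q$ may be any bounded functions of the positions, with values in the spin matrices. This class contains the leading inertial, tidal and spin--rotation terms of the Fermi-frame Hamiltonian \cite{Parker80,ASG23}. It also contains the leading couplings of torsion and $H_{\mu\nu}$ to spin, and of $\hat B_\mu$ to the vector and axial currents. By the Cauchy--Schwarz and Hardy inequalities, each such term is bounded as a form by a multiple of $1+\sum_jp_j^2$. Hence (\ref{eq:atom}) implies (\ref{eq:rel}), and the atom is stable.

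For any stable clock with discrete spectrum, the positions of the spectral lines are differences of eigenvalues of $\Ham(f)$ at the reunion, and so cannot depend on the history. This much is essentially Weyl's own reply, that atoms `adjust' to their surroundings \cite{Weyl21}. The history could still alter the spectrum that is actually seen, however, by redistributing atoms among levels and sublevels. As we now show, (\ref{eq:main}) controls this as well.

Let a history begin and end at the same value of $f$, and write $\Ham$ for the Hamiltonian there. Let $\Cv$ be the closed curve that it traces, and put $\Lambda=\max\{L(\Cv),L(\bar\Cv)\}$. Since (\ref{eq:rate}) holds in every state,
\be
e^{-\Lambda}\Ham\le U^\dagger\Ham U\le e^{\Lambda}\Ham .
\ee
We apply a device from relative perturbation theory (see, for example, \cite{GV07}). The operator $S=\Ham^{1/2}U\Ham^{-1/2}$ is bounded and invertible, and the spectrum of $(S^\dagger S)^{1/2}$ lies in $[e^{-\Lambda/2},e^{\Lambda/2}]$. Its polar decomposition therefore gives
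\be
\|S-(S^\dagger)^{-1}\|\le2\sinh(\Lambda/2).
\label{eq:polar}
\ee
On $\mathcal{Q}$ one has $(S^\dagger)^{-1}=\Ham^{-1/2}U\Ham^{1/2}$. For a normalised eigenvector $\psi$ of $\Ham$ with eigenvalue $E$, it follows that
\be
[S-(S^\dagger)^{-1}]\psi=\big[(\Ham/E)^{1/2}-(\Ham/E)^{-1/2}\big]U\psi .
\label{eq:sylv}
\ee
Let $P$ project onto the level $E$, and let $\delta$ be the least value of $|\ln(E'/E)|$ over the other levels $E'$. The operator in brackets on the right of (\ref{eq:sylv}) vanishes on the range of $P$, and has modulus at least $2\sinh(\delta/2)$ on its orthogonal complement. From (\ref{eq:polar}), therefore,
\be
\|(1-P)U\psi\|\le\epsilon\equiv\frac{\sinh(\Lambda/2)}{\sinh(\delta/2)} .
\label{eq:leak}
\ee
Thus the probability that the atom ends in a different level is at most $\epsilon^2$, however abrupt or prolonged its journey.

An unaligned cloud of independent atoms in this level has the one-atom density matrix $\varrho=P/d$, where $d$ is the multiplicity. By (\ref{eq:leak}), the $d$ principal angles between the ranges of $P$ and $UPU^\dagger$ satisfy $\sin\theta_j\le\epsilon$. The non-zero eigenvalues of $UPU^\dagger-P$ are among the numbers $\pm\sin\theta_j$, and so
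\be
\tfrac12\,\mathrm{Tr}\,\big|U\varrho\,U^\dagger-\varrho\big|\le\epsilon .
\label{eq:cloud}
\ee
Hence {\it the probability of any outcome of any later measurement on an atom of the cloud differs by at most $\epsilon$ from that for a cloud that never left.} This covers line shapes and intensities, as well as frequencies. If the journey begins and ends in a field-free region, then $\delta$ is independent of $s$ and $\epsilon=O(1/s)$ in the limit (\ref{eq:ideal}). The suggestion made in \cite{HL22} about unaligned atoms is therefore correct, and holds for accelerated motion too. An aligned cloud may return with its spins rotated, but it still obeys (\ref{eq:leak}).

Before concluding, we ask how far stability is needed. It cannot simply be dropped, even in the presence of a compensator. Let $\chi$ and $\pi$ be Weyl-invariant worldline variables, and consider the local, gauge-invariant action
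\be
S_{\rm p}=\int\big[\pi\,(d\chi-\hat B_\mu dx^\mu)-\mm e^{\chi}\,d\tau\big].
\label{eq:wilson}
\ee
The equations of motion are $\dot\chi=b$ and $\dot\pi=-\mm e^\chi$, so the mass $\mm e^\chi$ obeys Weyl's law exactly. Eliminating $\chi$ gives the Wilson-line action of \cite{CM26}, which is proportional to Perlick's proper time. The use of an auxiliary variable to make this system local is due to \cite{CM26,RDLR26}. Our point is that its Hamiltonian,
\be
\Ham=\mm e^\chi+b\pi ,
\ee
is unbounded below for every $b\ne0$.

No other quantum realisation of Weyl's law avoids this defect, as one sees by adapting Pauli's argument against a time operator \cite{Pauli33}. Let $\Omega>0$ be any self-adjoint operator representing a mass or a tick frequency. Suppose that it obeys Weyl's law on a stretch of worldline where $\Ham$ and $b\ne0$ are constant, so that $e^{i\Ham\tau}\Omega e^{-i\Ham\tau}=e^{b\tau}\Omega$. Raising both sides to the power $it$, with $t$ real, and rearranging gives $\Omega^{-it}e^{i\Ham\tau}\Omega^{it}=e^{ibt\tau}e^{i\Ham\tau}$. Thus
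\be
\Omega^{-it}\,\Ham\,\Omega^{it}=\Ham+bt
\ee
for all $t$, and the spectrum of $\Ham$ is the whole real line. Constraints on $B_\mu$ that are inferred from Weyl's law, as in \cite{Lobo18,KS26}, therefore do not apply to stable clocks.

There is also a converse to (\ref{eq:simple}) at first order in the Weyl field. Let $\Ham=\Ham_0+bD$ with $\Ham_0$ strictly positive, but do not assume (\ref{eq:stable}). We take $D$ to be a Hermitian form on a dense subspace of $\mathcal{Q}$ that is invariant under the evolution generated by $\Ham_0$. We write $D(\tau)$ for its image under this evolution, and assume its matrix elements to be continuous in $\tau$. For a history in which $b$ vanishes at both ends, the first-order term of (\ref{eq:work}) gives
\be
\Delta E=\int\langle D(\tau)\rangle\,db .
\label{eq:lin}
\ee
Suppose that $|\Delta E|\le cE\int|db|$ for all such histories and states. On letting $b$ approach a rectangular pulse between times $0$ and $t$, one finds $\pm[D-D(t)]\le2c\Ham_0$ for all $t$.

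Now let $D_1$ be a translation-invariant mean (Banach limit) over $t$ of $D-D(t)$. Then $\pm D_1\le2c\Ham_0$. Moreover, $D_1(\tau)$ is the mean of $D(\tau)-D(\tau+t)$, which by translation invariance equals $D(\tau)-D+D_1$. Hence $D-D_1$ is conserved. Conversely, a conserved charge contributes nothing to (\ref{eq:lin}), while a form obeying (\ref{eq:rel}) contributes at most a constant times $E\int|db|$. Thus, {\it at first order in $b$, the fractional change in rest energy is bounded by a constant times the variation of $b$ if and only if the clock is stable once a conserved charge has been subtracted from $D$.}

In conclusion, Weyl invariance and dynamically generated masses do not by themselves exclude the SCE, as (\ref{eq:wilson}) shows, but they do so when combined with positivity of energy. For every stable clock, the result of \cite{HL20,HL22} is replaced by the optimal bound (\ref{eq:main}). This holds with spin, internal structure, non-minimal couplings and acceleration, and its right-hand side vanishes in the limit of a small clock whatever the enclosed flux. For atoms, (\ref{eq:leak}) and (\ref{eq:cloud}) give the corresponding bounds on the observed spectrum. We have treated the clock as an isolated test body with a classical worldline and finitely many couplings, and have verified stability for atoms only in the non-relativistic description. For clocks with continuous spectra, (\ref{eq:main}) concerns the rest energy, and we make no claim about other possible readouts.

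\end{document}
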